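\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Sharp thresholds for lattice embeddings in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must a box in $\Z^d$ be before its open sites, in site percolation with parameter $p$, contain an $M$-Lipschitz injective image of $\{1,\dots,n\}^d$? For $d\ge2$ we show that the required side length is $\exp((\gamma+o(1))n^d)$ with $0<\gamma<\infty$, which answers a question of Grimmett and Holroyd, and that $\gamma=(1-p)^{(1+o(1))M^d}$ for large $M$. Their theorem that $\Z^d$ has no Lipschitz injection into the open sites is sharpened to an exact rate: the best injection has Lipschitz constant asymptotic to $(d\log n/|\log(1-p)|)^{1/d}$ on $[-n,n]^d$. The lower bounds come from a deterministic theorem about images of Lipschitz injections, whose sharp constant is obtained from Clifford matrices and the Chern character.
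\end{abstract}

\section{Introduction and results}

\subsection{Preliminaries}

Throughout, $d\ge2$, $p\in(0,1)$ and $q:=1-p$. Under the measure $\PP$, the sites of $\Z^d$ are independently \emph{open} with probability $p$ and \emph{closed} with probability $q$. The set of open sites is $W$. We write $\|\cdot\|$ for the $\ell^1$-norm, and call sites $x,y$ \emph{neighbors} if $\|x-y\|=1$. For a map $f$ from a set of sites to $\R^d$, let $\Lip(f)$ be the supremum of $\|f(x)-f(y)\|$ over pairs of neighbors. We call $f$ \emph{$M$-Lip} if $\Lip(f)\le M$, where $M$ is always a positive integer. Let $\Lambda_n:=\{1,\dots,n\}^d$. An \emph{$n$-cube} is a translate of $\Lambda_n$ in $\Z^d$.

Grimmett and Holroyd \cite[Theorem 1(c)]{GH} proved that, for every $M$, there is almost surely no $M$-Lip injection from $\Z^d$ to $W$. To measure how badly embedding fails, consider the event
\[
E(n,N,M):=\{\text{there is an $M$-Lip injection from $\Lambda_n$ to $W\cap\Lambda_N$}\},
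\]
and define
\[
N(n):=\min\{N:\PP(E(n,N,M))\ge\tfrac12\},\qquad
M^*(n,N):=\min\{M:E(n,N,M)\text{ occurs}\}.
\]
The number $N(n)$ depends also on $d$, $M$ and $p$. The quantity $M^*(n,N)$ is random, and is infinite when $\Lambda_N$ has fewer than $n^d$ open sites. Question 5.1 of \cite{GH} asks for the behavior of $N(n)$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $d\ge2$ and $p\in(0,1)$.
\begin{enumerate}
\item[(a)] For every $M$, the limit $\gamma=\gamma(d,M,p):=\lim_{n\to\infty}n^{-d}\log N(n)$ exists, and $0<\gamma<\infty$.
\item[(b)] For fixed $p$ we have $\gamma=q^{(1+o(1))M^d}$ as $M\to\infty$. For fixed $M$, the ratio $\gamma/q^{M^d}$ is bounded away from $0$ and $\infty$ as $p\uparrow1$.
\item[(c)] Let $a>p^{-1/d}$. If $n\to\infty$, $N\ge an$ and $\log N=o(n^d)$, then
\[
M^*(n,N)\bigg/\bigg(\frac{\log(n^d/\log N)}{\log(1/q)}\bigg)^{1/d}\longrightarrow1
\qquad\text{in probability.}
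\]
\item[(d)] Let $\kappa:=(d/\log(1/q))^{1/d}$. Almost surely, every injection $f\colon\Z^d\to W$ satisfies
\[
\liminf_{n\to\infty}\frac{\Lip(f|_{[-n,n]^d})}{(\log n)^{1/d}}\ge\kappa,
\]
and there is an injection $f\colon\Z^d\to W$ for which this ratio converges to $\kappa$.
\end{enumerate}
\end{theorem}

Part (a) answers the question above, and part (d) contains the nonexistence theorem of \cite{GH}. Both restrictions on $N$ in (c) are needed. If $N\le an$ with $a<p^{-1/d}$, then with high probability there are too few open sites for any injection. If $n^{-d}\log N$ is bounded away from $0$, then (a) and (b) show that with high probability $M^*(n,N)$ is at most a constant.

For $d=2$ and $N$ of order $n$, the quantity $M^*(n,N)$ has been studied as the longest wire needed to build a square array on a faulty wafer. Its order $\sqrt{\log n}$ in that case goes back to Greene and El Gamal \cite{GE} and Leighton and Leiserson \cite{LL}. For $d\ge3$, the order $(\log n)^{1/d}$ appears in the theorem of Shor and Yukich \cite{SY} on matching random points to a grid. Those results concern orders of magnitude, whereas (c) gives the constant, in every dimension and throughout the range of $N$. By contrast with (d), a random pattern can be embedded in an independent one with bounded Lipschitz constant; see \cite{BSS}.

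\subsection{Images of Lipschitz injections}

All the lower bounds in Theorem \ref{main} follow from one deterministic statement.

\begin{theorem}[Dense images]\label{dense}
There exists $c=c(d)\in(0,1)$ such that, for all $n,M$ and every $M$-Lip injection $f\colon\Lambda_n\to\Z^d$, there is a $\lfloor cn/M^{d-1}\rfloor$-cube in which every $M$-cube meets $f(\Lambda_n)$.
\end{theorem}

The map $x\mapsto Mx$ shows that $M$-cubes cannot be replaced by $(M-1)$-cubes. The scale $n/M^{d-1}$ is also optimal. Indeed, let $\sigma(1),\sigma(2),\dots$ be a self-avoiding nearest-neighbor path that fills the layers $\Lambda_M\cap\{x_d=1\}$, $(\Lambda_M\cap\{x_d=1\})+e_d,\dots$ one after another, where $e_d$ is the last basis vector. Then $x\mapsto(Mx_1,\dots,Mx_{d-1},0)+\sigma(x_d)$ is an $M$-Lip injection of $\Lambda_n$ into a slab of thickness $\lceil n/M^{d-1}\rceil$.

Lipschitz injections are discrete analogues of the regular maps of David and Semmes \cite{DS}. A regular map between Euclidean spaces of equal dimension is bi-Lipschitz on some open set \cite{BK,DKK}, and this is a qualitative counterpart of Theorem \ref{dense}. The main difficulty here is to obtain the exact side length $M$, on which the exponent in (b) and the constants in (c) and (d) depend.

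Theorem \ref{dense} is proved in Section \ref{sec-dense}, and the construction behind the upper bounds is given in Section \ref{sec-avoid}. Theorem \ref{main}(a)--(c) is proved in Section \ref{sec-box}, and Theorem \ref{main}(d) in Section \ref{sec-whole}. Section \ref{sec-open} lists three open questions.

\section{Dense images}\label{sec-dense}

In this section we prove Theorem \ref{dense}. A \emph{box} is a product $B\subset\R^d$ of compact intervals with integer endpoints. Given $f\colon B\cap\Z^d\to\R^d$, we write $F\colon B\to\R^d$ for the extension that is affine in each variable on each unit cube of the lattice. It satisfies $\|F(y)-F(y')\|\le\Lip(f)\|y-y'\|$. We write $\deg$ for the Brouwer degree, whose standard properties may be found in \cite[Chapter 1]{Dei}.

The plan is as follows. Injectivity forces $F$ to have nonzero degree over some large cube, so $F$ covers that cube. This alone leaves room for gaps of order $dM$ in the image of $f$, since a unit cube has $\ell^1$-diameter $d$. The same factor is lost when Tucker's lemma is applied as in \cite{GH}. To remove it, we extend $f$ in a second way, as a family of Hermitian matrices that involve only nearest neighbors. If $f$ misses an $M$-cube, then all these matrices are invertible, and this contradicts the degree being nonzero.

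Here are the two ingredients.

\begin{prop}[Unit cubes]\label{unit}
There exists $R=R(d)\ge1$ with the following property. Let $B$ be a box and let $f\colon B\cap\Z^d\to\R^d$ satisfy $\Lip(f)<1$. Suppose that $U\subset B$ is open in $\R^d$, that $\|F\|_2>R$ on $\partial U$, and that $\deg(F,U,0)\ne0$. Then $f(x)\in[-\frac12,\frac12]^d$ for some site $x$.
\end{prop}

\begin{prop}[Nonzero degree]\label{degree}
There exists $c_1=c_1(d)\in(0,1)$ with the following property. Let $f\colon\Lambda_n\to\Z^d$ be an $M$-Lip injection, and let $M\le r\le c_1n/M^{d-1}$. Then there are an open cube $Q\subset\R^d$ of side $r$ and an open set $U\subset(1,n)^d$ such that $F(\partial U)\subset\partial Q$ and $\deg(F,U,z)\ne0$ for all $z\in Q$.
\end{prop}

The proof of Proposition \ref{unit} uses the Jordan--Wigner matrices, a weighted form of the signed adjacency matrix of the hypercube used by Huang \cite{Hua}, and the bundle that Atiyah, Bott and Shapiro \cite{ABS} associate with a Clifford module.

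\begin{proof}[Proof of Proposition \ref{unit}]
We may assume that $d=2l+1$ is odd. For even $d$, take $R=R(d+1)$ and an integer $T>2R$, and apply the result to $(x,t)\mapsto(f(x),t/2)$ and $U\times(-T,T)$. We may also assume that the sides of $B$ have even endpoints, by enlarging $B$ and composing $f$ with the nearest-point projection onto the original box.

Suppose that $f$ misses $[-\frac12,\frac12]^d$. Let $h(x)$ be the point of this cube nearest to $f(x)$, and let $v(x)$ be the Euclidean unit vector in the direction of $f(x)-h(x)$. Then
\begin{equation}\label{clip}
\Lip(h)<1,\qquad h_j(x)=\tfrac12\operatorname{sgn}v_j(x)\quad\text{whenever }v_j(x)\ne0.
\end{equation}

\emph{Step 1: matrices attached to a unit vector.} Let $S$ be the complex inner product space with orthonormal basis $(e_s:s\in\{-1,1\}^d)$. Write $s^j$ for $s$ with its $j$th sign reversed, and define
\[
\alpha_je_s:=s_1\cdots s_{j-1}\,e_{s^j},\qquad\beta_je_s:=\ii s_j\,\alpha_je_s\qquad(1\le j\le d).
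\]
These $2d$ operators are pairwise anticommuting Hermitian involutions. Let $\tau:=d^{-1/2}\sum_j\alpha_j$. For a Euclidean unit vector $v$, put $\theta_v:=\|v\|/\sqrt d\ge1/\sqrt d$ and
\[
\alpha_v:=\sum_j|v_j|\alpha_j,\qquad\beta_v:=\sum_jv_j\beta_j,\qquad
g_v:=\ii\beta_v\alpha_v,\qquad A_v:=\tfrac12(\alpha_v+\ii\beta_v).
\]
Then $\tau,\alpha_v,\beta_v,g_v$ are Hermitian involutions, $\beta_v$ anticommutes with the other three, and $\tau\alpha_v+\alpha_v\tau=2\theta_v$. It follows that
\begin{equation}\label{ident}
\ii(\tau g_v-g_v\tau)=2\theta_v\beta_v,\qquad A_vg_v=-A_v,\qquad A_v\beta_v=\tfrac{\ii}{2}(1+g_v).
\end{equation}
From the definitions we also have
\begin{equation}\label{raise}
A_ve_s=\sum_{j:\,s_jv_j<0}\pm|v_j|\,e_{s^j}.
\end{equation}

\emph{Step 2: matrices attached to a point $y\in B$.} On the integer points of the $j$th side of $B$, form a weighted graph as follows. Join each odd $t$ to $t+1$ if $t\ge y_j$, and to $t-1$ if $t<y_j$, by an edge of weight $|t-y_j|$. These edges form a matching, and the weighted adjacency matrix $D_j$ is continuous in $y_j$.

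We work in the space of functions $\psi\colon B\cap\Z^d\to S$, with $D_j$ acting on the variable $x_j$ and with operators on $S$ acting sitewise. Let $\Gamma_j$ be multiplication by $(-1)^{x_j}$, and set
\[
\Gamma:=\Gamma_1\cdots\Gamma_d,\qquad D=D(y):=\sum_j\Gamma_1\cdots\Gamma_{j-1}D_j.
\]
The summands of $D$ are Hermitian, and they anticommute with each other and with $\Gamma$. Hence $D^2=\sum_jD_j^2$. A \emph{block} is a product of $d$ connected components, one from each of the $d$ graphs. The blocks partition $B\cap\Z^d$, and $D$ preserves the space of functions supported on a given block. On that space $D^2=\mu^2$ for a scalar $\mu\ge0$, and
\begin{equation}\label{near}
\|x-y\|_\infty\le\mu+1\qquad\text{for every site $x$ of the block.}
\end{equation}

Define $(G\psi)(x):=g_{v(x)}\psi(x)$, and let $V$ be the unitary operator $\ii\Gamma\tau G$. By \eqref{ident}, the operator $V+V^*$ acts at the site $x$ as $\pm2\theta_{v(x)}\beta_{v(x)}$, with the sign given by $\Gamma$. Let $\chi(t):=t/\max(1,t^2)$, and define
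\[
X(y):=D+V+V^*-G\chi(D)G.
\]
This operator is Hermitian, is continuous in $y$, and acts on each block separately.

\emph{Step 3: $X(y)$ is invertible.} Consider first a block with $\mu>1$. There $\chi(D)=D^{-1}$. Since $\Gamma\tau$ anticommutes with $D$, we have $V^*D^{-1}V=-GD^{-1}G$, and so
\[
X=(D+V)^*D^{-1}(D+V).
\]
This is invertible because $D/\mu$ and $V$ are unitary and $\mu>1$.

Now consider a block with $\mu\le1$. There $X=D-GDG+V+V^*$, which anticommutes with $G$. The two eigenspaces of $G$ have equal dimension, because $\beta_v$ exchanges those of $g_v$. As $X$ is Hermitian, it suffices to exclude a nonzero $\psi$ with $G\psi=\psi$ and $X\psi=0$. At a site $x$, with $v=v(x)$, the second equation reads
\[
(1-g_v)(D\psi)(x)\pm2\theta_v\beta_v\psi(x)=0.
\]
Applying $A_v$ and using \eqref{ident} gives
\begin{equation}\label{walk}
\psi(x)=\pm\ii\,\theta_v^{-1}A_v(D\psi)(x).
\end{equation}
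Among the pairs $(x,s)$ for which $e_s$ has nonzero coefficient in $\psi(x)$, choose one that minimizes the scalar product $s\cdot h(x)$. By \eqref{raise} and \eqref{walk}, there are a neighbor $x'$ of $x$ and an index $j$ with $s_jv_j(x)>0$ such that $(x',s^j)$ is also such a pair. By \eqref{clip} we have $s_jh_j(x)=\frac12$, and therefore
\[
s^j\cdot h(x')\le s^j\cdot h(x)+\|h(x')-h(x)\|<\bigl(s\cdot h(x)-1\bigr)+1.
\]
This contradicts minimality.

\emph{Step 4: the positive eigenspaces.} Since $d$ is odd, $J:=\beta_1\cdots\beta_d$ commutes with each $\beta_j$ and anticommutes with each $\alpha_j$. It therefore anticommutes with $\tau$ and $G$, and commutes with $X(y)$. Fix an eigenspace $\Omega\ne\{0\}$ of $J$, and from now on restrict $X(y)$ to $\Omega$-valued functions. By Step 3, the positive spectral subspaces of the $X(y)$ form a vector bundle over $B$. It is trivial, since $B$ is contractible.

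Let $Y:=\{y\in B:\|F(y)\|_2>R\}$, and let $\omega:=F/\|F\|_2$ on $Y$. For $y\in Y$, define $X_0(y)$ in the same way as $X(y)$, but with every $v(x)$ replaced by $\omega(y)$. The corresponding $G$ commutes with $D$, so
\[
X_0=\bigl(D-\chi(D)\bigr)+2\theta_\omega\Gamma\beta_\omega.
\]
The two terms anticommute. Hence $X_0^2\ge4/d$, and scaling down the first term deforms $X_0$ to $2\theta_\omega\Gamma\beta_\omega$ through invertible Hermitian operators.

If $R$ is large, every convex combination of $X(y)$ and $X_0(y)$ is invertible. On a block with $\mu>3$ this holds because both are within operator norm $3$ of $D$. On a block with $\mu\le3$, \eqref{near} gives $\|f(x)-h(x)-F(y)\|_2\le5d$ at each site, so that $\|v(x)-\omega(y)\|_2\le10d/R$. On such a block $X-X_0$ therefore has norm at most $C(d)/R$, and we choose $R$ to make this less than $2/\sqrt d$.

It follows that the positive bundle of $\Gamma\beta_\omega$ is trivial over $Y$. Let $\mathcal E$ be the bundle over the sphere $\mathbb S^{2l}$ whose fiber at $v$ is the range of the projection $\Pi(v):=\frac12(1+\beta_v)$ on $\Omega$. The positive bundle of $\Gamma\beta_\omega$ is the sum of a copy of $\omega^*\mathcal E$ for each site where $\Gamma=1$, and a copy of its orthogonal complement for each site where $\Gamma=-1$. The sides of $B$ have even endpoints, so there is exactly one more site of the first kind than of the second. Thus $\omega^*\mathcal E$ becomes trivial after adding a trivial bundle, and the Chern character satisfies
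\begin{equation}\label{chern}
\omega^*\operatorname{ch}_l(\mathcal E)=0\quad\text{in }H^{2l}(Y;\R).
\end{equation}

By the Chern--Weil formula \cite[Appendix C]{MS}, the class $\operatorname{ch}_l(\mathcal E)$ is represented by a nonzero multiple of the form $\tr(\Pi(\mathrm d\Pi)^{2l})$. A product of between $1$ and $d-1$ distinct $\beta_j$ anticommutes with some $\beta_k$, and so has trace zero on $\Omega$. The form therefore equals $2^{-d}(2l)!\,\tr(J|_\Omega)$ times the volume form of the sphere. As $J$ is a nonzero scalar on $\Omega$, we obtain $\operatorname{ch}_l(\mathcal E)\ne0$.

Finally, choose a compact smoothly bounded set $U'\subset U$ whose interior contains the compact set $U\setminus Y$. Then $\partial U'\subset Y$, and $\omega\colon\partial U'\to\mathbb S^{2l}$ has degree $\deg(F,U,0)\ne0$. Evaluating \eqref{chern} on $\partial U'$ gives a contradiction.
\end{proof}

The next proof combines the packing argument for regular maps \cite[Lemma 12.6]{DS} with Alexandrov's device of factoring through a nerve.

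\begin{proof}[Proof of Proposition \ref{degree}]
Let $B:=[1,n]^d$, and measure distances and diameters in $\ell^\infty$. We claim that, for suitable $c_1\le\frac1{10}$, every connected set $K\subset B$ whose image under $F$ lies in a cube of side $2r$ has diameter at most $n/10$.

Let $\rho:=\lfloor r/M\rfloor\ge r/(2M)$. If $K$ has diameter $\Delta$, then it contains at least $\Delta/(3\rho)$ points at mutual distances at least $3\rho$. Each of them is within distance $\rho$ of all sites of some $\rho$-cube in $\Lambda_n$. These $\rho$-cubes are disjoint, and $f$ maps them injectively into a cube of side $(2d+2)r$. Hence $\Delta\rho^{d-1}/3\le((2d+3)r)^d$, so $\Delta\le C(d)rM^{d-1}$. This proves the claim.

For $w\in r\Z^d$, let $\lambda_w(z):=\prod_j\max(0,1-|z_j-w_j|/r)$. These functions sum to $1$. Mark one point in each connected component of each set $\{y\in B:\lambda_w(F(y))>0\}$, and let $b_w(y)$ be the marked point of the component containing $y$. There are countably many marked points. Define
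\[
\Theta(y):=\sum_{w:\,\lambda_w(F(y))>0}\lambda_w(F(y))\,b_w(y).
\]
The map $\Theta$ is continuous, and by the claim it moves each point by at most $n/10$.

Consider the open cubes $Q$ of the grid $r\Z^d$, and the polynomial maps $\Phi=\sum_w\lambda_wb_w$ on $\overline Q$, where $w$ runs over the corners of $Q$ and the $b_w$ are arbitrary marked points. The union of all the sets $\Phi(\partial Q)$ has measure zero. Choose $\xi$ outside this union and within distance $1$ of the center of $B$. Since $n\ge1/c_1\ge10$, the distance from $\xi$ to $\partial B$ exceeds $n/5$. The linear homotopy to the identity gives $\deg(\Theta,(1,n)^d,\xi)=1$.

By the choice of $\xi$, each point of the compact set $\Theta^{-1}(\xi)$ lies in a component $U$ of $F^{-1}(Q)$ for some grid cube $Q$. Such a $U$ lies within distance $n/5$ of $\xi$, so $\overline U\subset(1,n)^d$ and $F(\partial U)\subset\partial Q$. By additivity, $\deg(\Theta,U,\xi)\ne0$ for one of these components. For each corner $w$ of $Q$, the function $b_w$ is constant on $U$. Hence $\Theta=\Phi\circ F$ on $\overline U$ for one of the maps $\Phi$ above. The product formula now gives
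\[
0\ne\deg(\Theta,U,\xi)=\deg(\Phi,Q,\xi)\deg(F,U,z)\qquad(z\in Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $r:=c_1n/M^{d-1}$ and $c:=c_1/(12R)$. If $r<12RM$, then the required cube has side less than $M$ and there is nothing to prove. Otherwise take $Q$ and $U$ from Proposition \ref{degree}. There is a $\lfloor r/(12R)\rfloor$-cube in $Q$ at distance at least $r/3\ge4RM$ from $\partial Q$. Let $z\in\R^d$ be the center of any $M$-cube inside it. The map $(f-z)/(M+\frac12)$ satisfies the hypotheses of Proposition \ref{unit}, so $\|f(x)-z\|_\infty<(M+1)/2$ for some $x$. The site $f(x)$ then belongs to that $M$-cube.
\end{proof}

The cube in Theorem \ref{dense} contains $\lfloor cn/M^d\rfloor^d$ disjoint $M$-cubes. If this number is positive and $f(\Lambda_n)\subset W\cap\Lambda_N$, then the cube meets $\Lambda_N$, and none of these $M$-cubes is entirely closed. Summing over the position of the cube, we obtain, for all $n,N,M$,
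\begin{equation}\label{upper}
\PP(E(n,N,M))\le(N+n)^d\exp\bigl(-\lfloor cn/M^d\rfloor^d\,q^{M^d}\bigr).
\end{equation}

\section{Avoiding sparse sets}\label{sec-avoid}

In this section we construct injections that avoid a given set of sites. A set of fewer than $k^d$ sites is disjoint from some coset of $k\Z^d$. We start from a map with a little room to spare, and stretch it locally onto such a coset.

Fix an integer $P\ge3$, and let
\[
g_0(t):=t+\lfloor t/P\rfloor,\qquad\varphi_0(x):=(g_0(x_1),\dots,g_0(x_d)).
\]
Thus $\varphi_0$ is a $2$-Lip injection. From now on, diameters and distances involving sets refer to $\ell^\infty$, and $B(z,w)$ is the closed $\ell^\infty$-ball.

\begin{prop}[Avoidance]\label{avoid}
There are integers $0=w_1<w_2<\cdots$, depending only on $d$ and $P$, with the following property. Let $H\subset\Z^d$. Suppose that each $z\in H$ is given a positive integer $j(z)$ such that $B_z:=B(z,w_{j(z)})$ contains fewer than $j(z)$ sites of $H$, and that no site lies in infinitely many $B_z$. Then there is an injection $\varphi\colon\Z^d\to\Z^d\setminus H$ such that, whenever $\varphi(x)\ne\varphi_0(x)$, some $z\in H$ satisfies
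\[
\varphi(x),\varphi_0(x)\in B_z\quad\text{and}\quad
\|\varphi(x)-\varphi(y)\|\le\lceil j(z)^{1/d}\rceil\text{ for all neighbors $y$ of $x$.}
\]
In particular, if $j(z)=k^d$ for all $z$, where $k\ge2$ is an integer, then $\varphi$ is $k$-Lip and $\|\varphi(x)-\varphi_0(x)\|_\infty\le2w_{k^d}$ for all $x$.
\end{prop}

We first treat a single finite set.

\begin{lemma}\label{local}
For integers $k\ge2$ and $w\ge0$, there is an integer $\rho=\rho(k,w)$ with the following property. If $C\subset\Z^d$ has diameter at most $w$ and $0<|C|<k^d$, then there is a $k$-Lip injection $\varphi_C\colon\Z^d\to\Z^d\setminus C$ such that, whenever $\varphi_C(x)\ne\varphi_0(x)$, both of these sites are within distance $\rho$ of $C$.
\end{lemma}

\begin{proof}
Since $\varphi_0(x+Pu)=\varphi_0(x)+(P+1)u$ for $u\in\Z^d$, we may assume that $C\subset[-b,b]^d$ with $b:=w+P+1$. There are then finitely many possibilities for $C$, so it suffices to find $\varphi_C$ differing from $\varphi_0$ at finitely many sites. Choose $\zeta\in\{0,\dots,k-1\}^d$ with $C\cap(\zeta+k\Z^d)=\varnothing$.

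Call $g\colon\Z\to\Z$ a \emph{ladder} if $1\le g(t+1)-g(t)\le k$ for all $t$. Because $1<1+1/P<k$, for a large integer $A>b$ there are ladders $g_1,\dots,g_d$ with
\[
g_j(t)=\zeta_j+kt\quad(|t|\le b+1),\qquad g_j(t)=g_0(t)\quad(|t|\ge A).
\]
All values of $g_j$ in $[-b,b]$ lie in $\zeta_j+k\Z$. Let $L:=\max_{j,t}|g_j(t)-g_0(t)|$, and interpolate by setting
\[
g_j^m:=\max\bigl(g_0-m,\min(g_j,g_0+m)\bigr)\qquad(0\le m\le L).
\]
Maxima and minima of ladders are ladders, so each $g_j^m$ is a ladder, equal to $g_0$ for $|t|\ge A$. Also $g_j^0=g_0$, $g_j^L=g_j$ and $|g_j^{m+1}-g_j^m|\le1$. Choose disjoint sets $T_1,\dots,T_d$, each consisting of $L$ integers greater than $A$ and congruent to $1$ modulo $P$. Define
\[
m_j(x):=\#\{r\in T_j:|x_i|\le r\text{ for all }i\ne j\},\qquad
\varphi_C(x)_j:=g_j^{m_j(x)}(x_j).
\]
The $j$th coordinate differs from that of $\varphi_0(x)$ only if $|x_j|<A$ and $m_j(x)>0$, and hence only for finitely many $x$. If $\varphi_C(x)\in[-b,b]^d$, then $\|x\|_\infty\le A$, so every $m_j(x)$ equals $L$ and $\varphi_C(x)\in\zeta+k\Z^d$. Thus $\varphi_C$ avoids $C$.

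Let $x,y$ be neighbors that differ in coordinate $i$. Suppose first that $\{|x_i|,|y_i|\}=\{r,r+1\}$ with $r\in T_j$ for some $j$, which is then unique. Since $r>A$ and $r\equiv1\pmod P$, coordinate $i$ of the image changes by exactly $1$. Only coordinate $j$ can change in addition, and by at most $1$, so the total change is at most $2\le k$. In all other cases $m_j(x)=m_j(y)$ for every $j$, and only coordinate $i$ changes, by at most $k$. So $\varphi_C$ is $k$-Lip.

Finally, suppose that $\varphi_C(x)=\varphi_C(y)$. If $|x_j|\ge A$, then $g_j^m(x_j)$ does not depend on $m$, and the injectivity of $g_j^{m_j(y)}$ gives $x_j=y_j$. The same holds if $|y_j|\ge A$. The functions $m_j$ depend only on the coordinates of absolute value greater than $A$, so $m_j(x)=m_j(y)$ for all $j$. Therefore $x=y$.
\end{proof}

The general case follows by a clustering argument of a kind familiar in multiscale analysis.

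\begin{proof}[Proof of Proposition \ref{avoid}]
Starting from $w_1=0$, define
\[
\rho_j:=\max_{i\le j}\rho(\lfloor i^{1/d}\rfloor+1,w_i),\qquad w_{j+1}:=2w_j+2\rho_j+2.
\]
Assume first that $H$ is finite. Partition it into singleton \emph{clusters}, each with its only site as \emph{root}. As long as there are two clusters, of sizes $j\ge j'$, at distance at most $2\rho_j+2$, merge them and keep the root of the first.

By induction, a cluster of size $j$ with root $z$ has diameter at most $w_j$ and satisfies $j<j(z)$. This holds for singletons because $z\in B_z$. In a merger as above, the union has diameter at most $w_{j+1}\le w_{j+j'}$. It lies in $B(z,w_{j+1})\subset B_z$, and so has fewer than $j(z)$ sites.

For a final cluster $C$ of size $j$ with root $z$, let $C^+\subset B_z$ be its $\rho_j$-neighborhood. The sets $C^+$ are at mutual distances greater than $2$. Take $\varphi_C$ from Lemma \ref{local} with $k=\lfloor j^{1/d}\rfloor+1\le\lceil j(z)^{1/d}\rceil$. Put $\varphi(x):=\varphi_C(x)$ if $\varphi_0(x)\in C^+$ for some $C$, and $\varphi(x):=\varphi_0(x)$ otherwise. Then $\varphi(x)\in C^+$ if and only if $\varphi_0(x)\in C^+$, so $\varphi$ is injective and avoids $H$. If $\varphi_0(x)\in C^+$, then $\varphi$ agrees with $\varphi_C$ at $x$ and at all its neighbors, which gives the required bound.

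For infinite $H$, apply this to $H\cap B(0,n)$ and let $n\to\infty$ along a subsequence. This is possible because, for each $x$, there are only finitely many candidates for $z$ and for $\varphi(x)$.
\end{proof}

\section{Embeddings in a box}\label{sec-box}

In this section we prove Theorem \ref{main}(a)--(c). We use two standard inequalities for increasing events that depend on finitely many sites; see \cite[Chapter 2]{G}. The probability that all of them occur is at least the product of their probabilities (Harris). The probability that they occur disjointly is at most that product (van den Berg--Kesten). The counterpart of \eqref{upper} is the following.

\begin{prop}\label{exist}
Let $a>p^{-1/d}$ and $\eps\in(0,1)$. For all sufficiently large $M$ and all $n\ge M^2$,
\[
\PP(E(n,\lfloor an\rfloor,M))\ge\exp\bigl(-n^dq^{(1-\eps)M^d}\bigr).
\]
\end{prop}

\begin{proof}
Choose an integer $k\ge2$ and $\delta>0$ with $(1-\delta)(k/(k+d))^d>1-\eps$. For $t,\eta>0$, the probability that fewer than $\eta\nu$ of $\nu$ given sites are open is at most $(e^{t\eta}(q+pe^{-t}))^\nu$. Taking $t$ large and then $\eta$ small makes this at most $q^{(1-\delta)\nu}$ for all $\nu$. Decreasing $\eta$ if necessary, choose integers $P\ge3$ and $T$ such that
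\[
(1+1/P)(p-2\eta)^{-1/d}<a,\qquad e^{-2\eta^2T^d}\le q^{k^d}.
\]
Let $w:=w_{k^d}$. These parameters, and all implied constants below, are independent of $M$ and $n$.

Let $m:=\lfloor M/(k+d)\rfloor$ and $b:=\lfloor(p-2\eta)^{1/d}m\rfloor$. Divide the target into \emph{cells} $C_z:=mz+\Lambda_m$ and the domain into \emph{tiles} $bx+\Lambda_b$. Call $z$ \emph{bad} if $C_z$ has fewer than $\eta m^d$ open sites. The tiles indexed by $I:=\{0,\dots,T\lceil n/(bT)\rceil-1\}^d$ cover $\Lambda_n$. Let $I'$ be the set of sites within distance $2w$ of $\varphi_0(I)$. For large $M$ we have $|I'|\le n^d$, and the cells indexed by $I'$ lie in a fixed cube of side
\[
(1+1/P)nm/b+O(m)\le\lfloor an\rfloor.
\]

For $z\in I'$, consider the increasing event that both of the following hold:
\begin{enumerate}
\item[(i)] $B(z,w)$ contains fewer than $k^d$ bad sites;
\item[(ii)] any $T^d$ distinct cells with indices in $B(z,2T+4w)$ contain in total at least $(p-\eta)(Tm)^d$ open sites.
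\end{enumerate}
By a union bound, with Hoeffding's inequality for (ii), this event fails with probability $O(q^{(1-\delta)(km)^d})=o(q^{(1-\eps)M^d})$. By the Harris inequality, for large $M$ all these events occur with probability at least $\exp(-n^dq^{(1-\eps)M^d})$. We assume that they do, and embed $\Lambda_n$ in the cells indexed by $I'$.

Apply Proposition \ref{avoid} to the set $H$ of bad sites in $I'$, with $j(z)=k^d$. This gives a $k$-Lip injection $\varphi\colon I\to I'\setminus H$. Let $\nu(x)\ge\eta m^d$ be the number of open sites in $C_{\varphi(x)}$. Partition $I$ into $T$-cubes. For each such cube $\Delta$, the set $\varphi(\Delta)$ has diameter at most $2T+4w$, so (ii) gives
\[
\nu(\Delta):=\sum_{x\in\Delta}\nu(x)\ge(p-\eta)(Tm)^d.
\]

We next construct a $1$-Lip map $\psi$ from the union of the tiles to $I$, with $|\psi^{-1}(y)|\le\nu(y)$ for all $y$. Let $x\in\Delta$. Divide the tile of $x$ into concentric \emph{shells} according to distance from its complement; each shell has $O(m^{d-1})$ sites. Take a nearest-neighbor walk in $\Delta$ that starts at $x$, visits all of $\Delta$, and has at most $2T^d$ terms. Send the shells, from the outside inward, to the successive terms of the walk until no shells remain. At the first visit to a site $y$, send shells to $y$ until it has received at least $b^d\nu(y)/\nu(\Delta)$ sites of this tile. At each later visit, send one shell. The quotas sum to $b^d$, so the whole tile is used.

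The outer shell of the tile of $x$ goes to $x$, and consecutive shells go to equal or neighboring sites. Hence $\psi$ is $1$-Lip. Summing over the $T^d$ tiles indexed by $\Delta$, we obtain, for $y\in\Delta$ and large $M$,
\[
|\psi^{-1}(y)|\le\frac{(Tb)^d\nu(y)}{\nu(\Delta)}+O(m^{d-1})\le\frac{p-2\eta}{p-\eta}\,\nu(y)+O(m^{d-1})\le\nu(y).
\]
Now map each set $\psi^{-1}(y)$ injectively to the open sites of $C_{\varphi(y)}$. The result is an injection with Lipschitz constant at most $km+dm\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\pi_n\ge p^{n^d}$ be the probability that some $M$-Lip injection from $\Lambda_n$ to $W$ sends $(1,\dots,1)$ to the origin. Let $s:=2dMn+1$. The image of such a map lies in the $s$-cube centered at the origin. Hence, for all positive integers $N$ and $K$,
\begin{equation}\label{rooted}
\PP(E(n,N,M))\le N^d\pi_n,\qquad\PP(E(n,Ks,M))\ge1-(1-\pi_n)^{K^d}.
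\end{equation}
It follows that $(2\pi_n)^{-1/d}\le N(n)\le s\lceil\pi_n^{-1/d}\rceil$, so that $d\log N(n)=-\log\pi_n+O(\log n)$.

For $n'\ge n$, the cube $\Lambda_{n'}$ contains an array of $\lfloor n'/n\rfloor^d$ disjoint $n$-cubes, starting with $\Lambda_n$. Given the image of the lowest corner of one of them, there are at most $s^d$ choices for the image of the lowest corner of an adjacent one. An injection gives these cubes disjoint images, so the van den Berg--Kesten inequality yields
\[
\pi_{n'}\le(s^d\pi_n)^{\lfloor n'/n\rfloor^d}.
\]
Letting $n'\to\infty$ and then $n\to\infty$, we find that the upper limit of $n^{-d}\log\pi_n$ is at most its lower limit. So $\gamma$ exists, and
\begin{equation}\label{rate}
d\gamma=-\lim_{n\to\infty}n^{-d}\log\pi_n\le\log(1/p).
\end{equation}
Since $\pi_n\le\PP(E(n,s,M))$, the bound \eqref{upper} gives
\begin{equation}\label{lower}
d\gamma\ge c^dM^{-d^2}q^{M^d}>0.
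\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Both lower bounds follow from \eqref{lower}. For each $\eps\in(0,1)$, Proposition \ref{exist} together with \eqref{rooted} and \eqref{rate} gives $d\gamma\le q^{(1-\eps)M^d}$ for large $M$. This proves the first statement.

Now fix $M$ and let $p\uparrow1$. For $M=1$ the upper bound follows from \eqref{rate}. For $M\ge2$, take $P=3$ and $w=w_{M^d}$, and let $H$ be the set of closed sites in a $(2n+4w)$-cube containing the $2w$-neighborhood of $\varphi_0(\Lambda_n)$. A given ball of radius $w$ contains $M^d$ or more closed sites with probability at most $Cq^{M^d}$, where $C=C(d,M)$. The Harris inequality and Proposition \ref{avoid} give, for small $q$,
\[
\PP(E(n,2n+4w,M))\ge(1-Cq^{M^d})^{(2n+4w)^d}.
\]
Hence $d\gamma\le-2^d\log(1-Cq^{M^d})=O(q^{M^d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
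Let $\ell:=\log(n^d/\log N)$, so that $\ell\to\infty$ and $\ell=O(\log n)$. Fix $\eps\in(0,1)$.

If $M$ is the largest integer with $M^d\log(1/q)\le(1-\eps)\ell$, then \eqref{upper} gives
\[
\PP(E(n,N,M))\le(2N)^d\exp\bigl(-c'\ell^{-d}e^{\eps\ell}\log N\bigr)\longrightarrow0,
\]
where $c'=c'(d,p)>0$.

Now let $M$ be the smallest integer with $(1-\eps)M^d\log(1/q)\ge(1+\eps)\ell$. Then $M\to\infty$, and $M^2\le n$ for large $n$. By Proposition \ref{exist}, there is an $M$-Lip injection from $\Lambda_n$ to the open sites of a given $\lfloor an\rfloor$-cube with probability at least $\exp(-e^{-\eps\ell}\log N)$. When $N\le n^2$, this bound tends to $1$. When $N>n^2$, it is $N^{-o(1)}$, and $\Lambda_N$ contains at least $\lfloor\sqrt N/a\rfloor^d$ disjoint such cubes. In both cases $\PP(E(n,N,M))\to1$. Since $\eps$ is arbitrary, the result follows.
\end{proof}

\section{Embeddings of the whole lattice}\label{sec-whole}

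To attain the constant $\kappa$, we apply Proposition \ref{avoid} to cells that grow with distance from the origin, slightly more slowly than the permitted Lipschitz constant.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $0<\kappa'<\kappa$ and $M_n:=\lfloor\kappa'(\log n)^{1/d}\rfloor$. Then $n^dq^{M_n^d}\ge n^{d(1-(\kappa'/\kappa)^d)}$. By \eqref{upper}, the probability that there is an $M_n$-Lip injection from $\Lambda_n$ to $W\cap B(0,n^2)$ is summable in $n$, so almost surely this happens for only finitely many $n$. If $n$ is large, $\|f(0)\|\le n$ and $f$ is $M_n$-Lip on $[-n,n]^d$, then $f(\Lambda_n)\subset B(0,n^2)$. Letting $\kappa'\uparrow\kappa$ proves the lower bound for all injections $f$ simultaneously.

For the construction, take $P=3$. Choose a smooth nondecreasing function $u\colon[0,\infty)\to[1,\infty)$ that tends to infinity so slowly that, for large $r$,
\[
w_{\lceil2u(r)\rceil}\le\log\log r,\qquad ru'(r)\le1/\log r.
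\]
In particular $u(r)\le\log\log r$ for large $r$. Fix a large $r_0$, put
\[
m(r):=\kappa\bigl(\log r/u(r)\bigr)^{1/d}\qquad(r\ge r_0),
\]
and let $m=m(r_0)$ on $[0,r_0]$. Then $m(r)\to\infty$, and $0\le rm'(r)/m(r)\le1/\log r$ for $r>r_0$. The map $\Psi(\xi):=m(\|\xi\|_2)\,\xi$ is a homeomorphism of $\R^d$, so the cells
\[
C_z:=\Z^d\cap\Psi\bigl(z+[0,1)^d\bigr)\qquad(z\in\Z^d)
\]
partition $\Z^d$.

Below we write $r=\|z\|_2$, and $o(1)$ refers to $r\to\infty$. On $B(z,3\log\log r)$, the derivative of $\Psi$ is uniformly $m(r)(\mathrm{Id}+o(1))$. Consequently, for $z',z''\in B(z,2\log\log r)$,
\begin{equation}\label{cells}
|C_{z'}|=(1+o(1))m(r)^d,\qquad
\max_{y'\in C_{z'},\,y''\in C_{z''}}\|y'-y''\|\le(1+o(1))\,m(r)\bigl(\|z'-z''\|+d\bigr).
\end{equation}

Call $z$ \emph{bad} if $C_z$ has no open site. Let $j(z)$ be the least $j$ for which $B(z,w_j)$ contains fewer than $j$ bad sites, with $j(z)=\infty$ if there is none. For fixed $\eps\in(0,1)$ and $j=\lceil(1+\eps)u(r)\rceil$, we have
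\[
\PP(j(z)>j)\le(2w_j+1)^{dj}\,q^{(1-o(1))jm(r)^d}\le r^{-d(1+\eps)+o(1)},
\]
since $q^{u(r)m(r)^d}=r^{-d}$. This is summable over $z$. Hence, almost surely, $j(z)\le(1+o(1))u(r)$.

Let $H$ be the set of bad sites outside a large random ball, chosen so that $w_{j(z)}\le\log\log r$ for all $z\in H$. Proposition \ref{avoid} applies to $H$ and gives an injection $\varphi$. Let $f(x)$ be an open site of $C_{\varphi(x)}$. This is possible for all but finitely many $x$, and we send the exceptions to distinct unused open sites. Such sites exist because, almost surely, infinitely many cells contain at least two open sites. Thus $f\colon\Z^d\to W$ is injective.

Let $x,y$ be neighbors far from the origin. If $\varphi$ differs from $\varphi_0$ at one of them, let $z$ be the site provided by Proposition \ref{avoid}; otherwise let $z=\varphi_0(x)$. In either case $\log r\sim\log\|x\|$, both $\varphi(x)$ and $\varphi(y)$ lie in $B(z,2\log\log r)$, and
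\[
\|\varphi(x)-\varphi(y)\|\le(1+o(1))\,u(r)^{1/d}.
\]
Since $u(r)\to\infty$, \eqref{cells} gives
\[
\|f(x)-f(y)\|\le(1+o(1))\,m(r)\,u(r)^{1/d}=(\kappa+o(1))(\log\|x\|)^{1/d}.
\]
With the lower bound, this shows that the ratio in (d) converges to $\kappa$.
\end{proof}

\section{Open questions}\label{sec-open}

\begin{enumerate}
\item[6.1.] Does $M^*(n,N)$ stay within an additive constant of the expression in Theorem \ref{main}(c), with high probability? This would follow from \eqref{upper} if the exponent $(1-\eps)M^d$ in Proposition \ref{exist} could be replaced by $M^d-O(M^{d-1})$.

\item[6.2.] For fixed $M\ge2$, does $\gamma/q^{M^d}$ converge as $p\uparrow1$? This is related to asking which sets of exactly $M^d$ sites, besides cubes, obstruct $M$-Lip maps of nonzero degree.

\item[6.3.] What is the constant in Theorem \ref{main}(d) if distances in the target are Euclidean? The $\ell^1$-norm enters the proof of Proposition \ref{unit} in an essential way at the end of Step 3.
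\end{enumerate}

\end{document}
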